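\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\lb}{\lambda}
\newcommand{\lJmse}{\lambda\mathbf{J}^{\mathrm{mse}}}
\newcommand{\lJms}{\lambda\mathbf{J}^{\mathrm{ms}}}
\newcommand{\lJm}{\lambda\mathbf{J}^{\mathrm{m}}}
\newcommand{\lJ}{\lambda\mathbf{J}}
\newcommand{\lJS}{\lambda2\mathbf{J}^{\mathrm{mse}}}
\newcommand{\lJO}{\lambda\omega\mathbf{J}^{\mathrm{mse}}}
\newcommand{\lJH}{\lambda H\mathbf{J}^{\mathrm{mse}}}
\newcommand{\dfS}{\underline{\lambda}2}
\newcommand{\dfO}{\underline{\lambda}\omega}
\newcommand{\dfH}{\underline{\lambda}H}
\newcommand{\lmmt}{\overline{\lambda}\mu\tilde{\mu}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
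\newcommand{\com}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\nil}{[\,]}
\newcommand{\imp}{\supset}
\newcommand{\seqc}[3]{#1\stackrel{#2}{\longrightarrow}#3}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PROP}{\mathit{PROP}}

\title{Contraposition and Strong Normalisation\\
for Intuitionistic Sequent Calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Esp\'\i rito Santo, Matthes and Pinto showed that the sequent calculus $\lJmse$
embeds into the simply-typed $\lb$-calculus in such a way that each reduction
step becomes at least one $\beta$-step, and they deduced strong normalisation.
We give a short proof of this theorem. Our embedding is a homomorphism with
seven clauses, which reads an implication as its contrapositive. It needs no
garbage, no colon operator, no intermediate calculus and no $\eta$-reduction,
and each of the five reduction rules is checked in a line or two. The argument
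also covers the second and higher-order calculi.
\end{abstract}

\tableofcontents

%*******************************************************************
\section{Introduction}

A translation \emph{strictly simulates} reduction if it sends every step of its
source to a non-empty sequence of steps of its target. If it also preserves
typability, then strong normalisation passes from the target to the source.
CPS (continuation-passing style) translations are natural candidates for such
proofs, but the usual ones identify the two sides of a permutative conversion.

The subject of this article is the main theorem of Esp\'\i rito Santo, Matthes
and Pinto \cite[\S4.2]{ESMP}. It concerns $\lJmse$, the intuitionistic fragment
of the call-by-name $\lmmt$-calculus \cite{CH}, and says that there is a
translation of $\lJmse$ into the pure $\lb$-calculus which is defined on all
terms, sends typable terms to simply typable ones, and strictly simulates all
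five reduction rules by $\beta$-reduction alone. Their proof starts from a CPS
translation in Plotkin's colon notation \cite{Plotkin}. Following Ikeda and
Nakazawa \cite{IN}, it adds a ``garbage'' argument whose consumption makes the
lost steps visible. Later proofs \cite{ESMP-mon,ESMNP13,ESMNP14} do without
garbage by going through a monadic calculus. They consist of one simulation
theorem into that calculus and a second one out of it.

We prove the theorem in one stage, with a different translation. Every term
becomes a function $\lb ab.M$ of two arguments, every evaluation context becomes
a Church pair, and a cut becomes an application. The three rules that call for
garbage in \cite{ESMP} then all come down to a pair handing its two components
to such a function. On types, $A\imp B$ becomes $\neg B\imp\neg A$, and no
double negation is inserted. The whole proof is in Sections~\ref{sec:def}
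and~\ref{sec:sim}. The only result it imports is strong normalisation of the
simply-typed $\lb$-calculus.

Section~\ref{sec:calculus} recalls $\lJmse$. Section~\ref{sec:translation}
gives the translation and the simulation theorem, and then turns to neighbouring
systems. Section~\ref{sec:higher} treats the second and higher-order calculi.
Section~\ref{sec:remarks} compares the proof with the earlier ones and says
where its ingredients come from.

%*******************************************************************
\section{The sequent calculus $\lJmse$}\label{sec:calculus}

We use the definitions of \cite[\S2]{ESMP}. An expression $T$ is a term, a
co-term or a command:
\[
\begin{array}{lrcl}
\text{(Terms)}    & t,u & ::= & x \mid \lb x.t \mid \{c\}\\
\text{(Co-terms)} & l   & ::= & \nil \mid u::l \mid (x)c\\
\text{(Commands)} & c   & ::= & tl
\end{array}
\]
The \emph{evaluation contexts} $E$ are the co-terms $\nil$ and $u::l$. Both
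$\lb x$ and $(x)$ bind $x$, and bound variables are renamed whenever this is
needed to avoid capture. We write $[t/x]T$ for substitution, and $x\notin T$
when $x$ is not free in $T$. Types are given by $A,B,C::=X\mid A\imp B$, and the
typing rules are in Figure~\ref{fig:typing}.

\begin{figure}[ht]
\caption{Typing of $\lJmse$}\label{fig:typing}
\[
\begin{array}{c}
\dfrac{}{\Gamma\,|\,\nil:A\vdash A}\,\mathit{LAx}
\qquad
\dfrac{}{\Gamma,x:A\vdash x:A}\,\mathit{RAx}
\qquad
\dfrac{\Gamma\vdash t:A\quad\Gamma\,|\,l:A\vdash B}
      {\seqc{\Gamma}{tl}{B}}\,\mathit{Cut}
\\[4ex]
\dfrac{\Gamma\vdash u:A\quad\Gamma\,|\,l:B\vdash C}
      {\Gamma\,|\,u::l:A\imp B\vdash C}\,\mathit{LIntro}
\qquad
\dfrac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lb x.t:A\imp B}\,\mathit{RIntro}
\\[4ex]
\dfrac{\seqc{\Gamma,x:A}{c}{B}}{\Gamma\,|\,(x)c:A\vdash B}\,\mathit{LSel}
\qquad
\dfrac{\seqc{\Gamma}{c}{A}}{\Gamma\vdash\{c\}:A}\,\mathit{RSel}
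\end{array}
\]
\end{figure}

Reduction $\to$ is the closure, under all the constructors, of the rules
\[
\begin{array}{rrcl@{\qquad\quad}rrcl}
(\beta)  & (\lb x.t)(u::l) & \to & u((x)tl) &
(\mu)    & (x)xl & \to & l\quad\text{if }x\notin l\\
(\pi)    & \{tl\}E & \to & t(l@E) &
(\epsilon) & \{t\nil\} & \to & t\\
(\sigma) & t(x)c & \to & [t/x]c
\end{array}
\]
where concatenation is defined by
\[
\nil@l'=l',\qquad (u::l)@l'=u::(l@l'),\qquad ((x)tl)@l'=(x)t(l@l').
\]

%*******************************************************************
\section{The contrapositive translation}\label{sec:translation}

\subsection{Translation for $\lJmse$}\label{sec:def}

The letters $M,N,P,Q$ stand for ordinary $\lb$-terms. We write $\to_\beta$ for
one step of $\beta$-reduction, and $\pr MN$ for $\lb m.mMN$ with $m$ fresh.

Fix two variables $a,b$ that are not variables of $\lJmse$. The translation
$\ov T$ of an expression $T$ is defined in Figure~\ref{fig:translation}. The
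same $a$ and $b$ are used in every clause, so the clause for $\{c\}$ binds the
free occurrences of $a,b$ in $\ov c$.

\begin{figure}[ht]
\caption{Translation of $\lJmse$}\label{fig:translation}
\[
\begin{array}{rcl@{\qquad\qquad}rcl@{\qquad\qquad}rcl}
\ov x        &=& \lb ab.\,xab     & \ov{\nil} &=& \pr ab           &&&\\[.7ex]
\ov{\lb x.t} &=& \lb ax.\,a\,\ov t & \ov{u::l} &=& \pr{\ov l}{\ov u} &
\ov{tl} &=& \ov l\;\ov t\\[.7ex]
\ov{\{c\}}   &=& \lb ab.\,\ov c   & \ov{(x)c} &=& \lb x.\,\ov c    &&&
\end{array}
\]
\end{figure}

By inspection of the clauses, $\ov t$ has the same free variables as $t$, while
$\ov l$ and $\ov c$ have those of $l$ and $c$ together with $a,b$. In
particular, \emph{$a$ and $b$ are never free in the translation of a term}.

For types, fix a type $\bot$ and put $\neg A=A\imp\bot$. To each type variable
$X$ attach two type variables $X_1,X_2$. Every type $A$ then determines types
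$A_1$, $A_2$ and $\ov A$ by
\[
\ov A=A_1\imp A_2\imp\bot,\qquad (A\imp B)_1=\neg\ov B,\qquad (A\imp B)_2=\ov A.
\]
Thus $\ov{A\imp B}=\neg\ov B\imp\neg\ov A$. The context $\ov\Gamma$ declares
$x:\ov A$ for each $x:A$ in $\Gamma$.

\begin{prop}[Type soundness]\label{prop:types}
The following implications hold, with conclusions in the simply-typed
$\lb$-calculus:
\[
\begin{array}{rcl}
\Gamma\vdash t:A &\Longrightarrow& \ov\Gamma\vdash\ov t:\ov A,\\[.4ex]
\Gamma\,|\,l:A\vdash B &\Longrightarrow&
   \ov\Gamma,a:B_1,b:B_2\vdash\ov l:\neg\ov A,\\
\seqc{\Gamma}{c}{B} &\Longrightarrow& \ov\Gamma,a:B_1,b:B_2\vdash\ov c:\bot.
\end{array}
\]
\end{prop}

\begin{proof}
Induction on the derivation, using weakening in the target. If $M:A_1$ and
$N:A_2$, then $\pr MN:\neg\ov A$. This settles $\mathit{LAx}$ and
$\mathit{LIntro}$. If $M:\bot$ under $a:A_1,b:A_2$, then $\lb ab.M:\ov A$. This
settles $\mathit{RAx}$ and $\mathit{RSel}$. For $\mathit{RIntro}$, we have
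$a\,\ov t:\bot$ under $a:\neg\ov B,x:\ov A$, so
$\lb ax.a\,\ov t:\neg\ov B\imp\neg\ov A$. Finally, $\mathit{LSel}$ is an
abstraction and $\mathit{Cut}$ is an application.
\end{proof}

\subsection{Strict simulation}\label{sec:sim}

Each $\ov E$ has the form $\pr PQ$. Each $\ov t$ begins with two abstractions,
so, up to renaming, it has the form $\lb ab.M$. Writing $[P,Q/a,b]$ for
simultaneous substitution, we have
\begin{equation}\label{eq:key}
\pr PQ\,(\lb ab.M)\;\to_\beta\;(\lb ab.M)PQ\;\to_\beta^2\;[P,Q/a,b]M.
\tag{$*$}
\end{equation}

\begin{lem}\label{lem:main}\leavevmode
\begin{enumerate}
\item $\lb ab.\,\ov t\,a\,b\to_\beta^2\ov t$.
\item $[\ov t/x]\ov T\to_\beta^*\ov{[t/x]T}$.
\item If $\ov E=\pr PQ$, then $[P,Q/a,b]\,\ov l=\ov{l@E}$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Write $\ov t=\lb ab.M$. Then $\ov t\,a\,b\to_\beta^2M$.

2. Induction on $T$. The case $T=x$ is item~1. In all other cases $[\ov t/x]$
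commutes with the defining clause, because $a,b$ are not free in $\ov t$.

3. Induction on $l$, with $\theta=[P,Q/a,b]$. Since $\theta$ leaves translations
of terms unchanged,
\[
\theta\,\ov{\nil}=\ov E,\qquad
\theta\,\ov{u::l}=\pr{\theta\,\ov l}{\ov u},\qquad
\theta\,\ov{(x)tl}=\lb x.(\theta\,\ov l)\,\ov t,
\]
and these match the three equations defining $l@E$.
\end{proof}

\begin{thm}[Simulation]\label{thm:sim}
If $T\to T'$ in $\lJmse$, then $\ov T\to_\beta^+\ov{T'}$.
\end{thm}

\begin{proof}
Each clause of Figure~\ref{fig:translation} places the translations of all the
immediate subexpressions in a fixed context. The claim is therefore preserved by
the closure rules, and it remains to check the five base rules. We write
$\ov E=\pr PQ$.

\smallskip\noindent Case $\beta$.
\[
\ov{(\lb x.t)(u::l)}=\pr{\ov l}{\ov u}(\lb ax.a\,\ov t)
\to_\beta(\lb ax.a\,\ov t)\,\ov l\,\ov u
\to_\beta(\lb x.\ov l\,\ov t)\,\ov u=\ov{u((x)tl)}.
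\]

\noindent Case $\sigma$. By Lemma~\ref{lem:main}.2,
\[
\ov{t(x)c}=(\lb x.\ov c)\,\ov t\to_\beta[\ov t/x]\ov c\to_\beta^*\ov{[t/x]c}.
\]

\noindent Case $\pi$. By \eqref{eq:key} and Lemma~\ref{lem:main}.3,
\[
\ov{\{tl\}E}=\pr PQ(\lb ab.\ov l\,\ov t)
\to_\beta^3([P,Q/a,b]\,\ov l)\,\ov t=\ov{t(l@E)}.
\]

\noindent Case $\epsilon$. By Lemma~\ref{lem:main}.1,
\[
\ov{\{t\nil\}}=\lb ab.\pr ab\,\ov t\to_\beta\lb ab.\,\ov t\,a\,b\to_\beta^2\ov t.
\]

\noindent Case $\mu$. If $l=E$, then $x\notin P,Q$, so \eqref{eq:key} gives
\[
\ov{(x)xE}=\lb x.\pr PQ(\lb ab.xab)\to_\beta^3\lb x.xPQ=\ov E.
\]
If $l=(y)c$, then $(x)[x/y]c=l$, because $x\notin l$. The step is then the
$\sigma$-step $(x)x(y)c\to(x)[x/y]c$, which has already been treated.
\end{proof}

\begin{rem}\label{rem:cbv}
Every redex contracted above has a variable or an abstraction as its argument.
So the theorem holds even if the target is restricted to call-by-value
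$\beta$-steps, performed in arbitrary positions.
\end{rem}

\begin{cor}\label{cor:sn}
Every typable expression of $\lJmse$ is strongly normalising.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:sim}, an infinite reduction from $T$ gives an infinite
$\beta$-reduction from $\ov T$. By Proposition~\ref{prop:types}, $\ov T$ is
simply typable, and simply typable $\lb$-terms have no infinite
$\beta$-reductions \cite{GLT}.
\end{proof}

\subsection{Translations for other systems}\label{sec:other}

The two observations in this subsection are not used elsewhere.

\emph{Subsystems.} In \cite[\S3.2]{ESMP}, the calculi $\lJ$, $\lJm$ and $\lJms$
are embedded in $\lJmse$ by maps that preserve types and strictly simulate
reduction. Composing these maps with ours gives translations of the three
calculi into the simply-typed $\lb$-calculus which preserve typability and
strictly simulate reduction.

\emph{The classical system.} Call-by-name $\lmmt$, as presented in
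\cite[\S3.1]{ESMP}, has co-variables $\alpha$ in place of $\nil$, terms
$\mu\alpha.c$ in place of $\{c\}$, and a context of co-variables on the right of
each sequent. It writes $\tilde\mu x.c$ for $(x)c$ and $\com tl$ for $tl$. Rules
$\pi$ and $\epsilon$ become
\[
\com{\mu\alpha.c}{E}\to[E/\alpha]c,\qquad\qquad
\mu\alpha.\com t\alpha\to t\quad\text{if }\alpha\notin t.
\]
Give each co-variable its own two variables $\alpha_1,\alpha_2$, put
\[
\ov\alpha=\pr{\alpha_1}{\alpha_2},\qquad\qquad
\ov{\mu\alpha.c}=\lb\alpha_1\alpha_2.\,\ov c,
\]
keep the other five clauses, and translate a declaration $\alpha:A$ as
$\alpha_1:A_1,\alpha_2:A_2$. Lemma~\ref{lem:main}.3 becomes
$[P,Q/\alpha_1,\alpha_2]\ov T=\ov{[E/\alpha]T}$, by induction on $T$. The proofs
of type soundness and simulation are otherwise the same, with
$\alpha_1,\alpha_2$ for $a,b$. In the case $\epsilon$, the condition
$\alpha\notin t$ ensures that they are not free in $\ov t$. A vacuous
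$\mu\alpha$ needs no special care, since the translation discards no
subexpression.

%*******************************************************************
\section{Higher-order systems}\label{sec:higher}

The theorem is extended in \cite[\S5]{ESMP} to three sequent calculi $\lJS$,
$\lJO$ and $\lJH$. The respective targets $\dfS$, $\dfO$ and $\dfH$ are
domain-free versions of system $F$, of $F^\omega$ and of intuitionistic
higher-order logic. We treat the three cases at once.

\subsection{The systems}

Domains and their inhabitants are given by
\[
\D::=\PROP\mid\mathsf X\mid\D\to\D',\qquad\quad
A,B::=X\mid\lb X.A\mid AB\mid A\imp B\mid\forall X{:}\D.A.
\]
Let $\Delta$ be a set of declarations $X:\D$. The judgement $\Delta\vdash A:\D$
is generated by the rules of the simply-typed $\lb$-calculus, with domains as
types, and by two more rules: $A\imp B:\PROP$ if $A,B:\PROP$, and
$\forall X{:}\D.A:\PROP$ if $A:\PROP$ under $X:\D$. Inhabitants reduce by the
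rule $(\lb X.A)B\to[B/X]A$, called $\beta_0$. Every sequent now carries a
$\Delta$, and its formulas are required to have domain $\PROP$ under $\Delta$.

The calculus $\lJH$ adds to $\lJmse$ the terms $\Lambda X.t$ and the evaluation
contexts $B::l$, with $(B::l)@l'=B::(l@l')$. Its new reductions are
\[
(\beta_2)\quad(\Lambda X.t)(B::l)\to([B/X]t)l,\qquad\qquad
(\beta_0)\quad B::l\to B'::l\quad\text{if }B\to_{\beta_0}B'.
\]
Its new typing rules are the following, where $X$ is not free in $\Gamma$ in
$R\forall$:
\[
\begin{array}{c}
\dfrac{\Delta\vdash B:\D\quad\Delta;\Gamma\,|\,l:[B/X]A\vdash C}
      {\Delta;\Gamma\,|\,B::l:\forall X{:}\D.A\vdash C}\,L\forall
\qquad
\dfrac{\Delta,X:\D;\Gamma\vdash t:A}
      {\Delta;\Gamma\vdash\Lambda X.t:\forall X{:}\D.A}\,R\forall
\\[4ex]
\dfrac{\Delta;\Gamma\vdash t:A\quad\Delta\vdash B:\PROP\quad A=_{\beta_0}B}
      {\Delta;\Gamma\vdash t:B}\,\mathit{Conv}
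\end{array}
\]

The calculus $\dfH$ adds to the $\lb$-calculus the terms $\Lambda X.M$ and $MB$.
They are typed by $R\forall$, by $\mathit{Conv}$, and by the rule that derives
$MB:[B/X]A$ from $M:\forall X{:}\D.A$ and $B:\D$. Here $\to_\beta$ also includes
$(\Lambda X.M)B\to[B/X]M$ and the $\beta_0$-steps inside an argument $B$.

Forbidding the domain variables $\mathsf X$ gives $\lJO$ and $\dfO$. Allowing
only the domain $\PROP$, and omitting $\lb X.A$ and $AB$, gives $\lJS$ and
$\dfS$.

\subsection{The translation}

Take $\bot=\forall X{:}\PROP.X$. An inhabitant $A$ again has two components
$A_1,A_2$, so every binder of a variable $X$ is doubled. On domains, put
\[
\PROP^\circ=\PROP,\qquad\mathsf X^\circ=\mathsf X,\qquad
(\D\to\D')^\circ=\D^\circ\to\D^\circ\to\D'^\circ,
\]
and let $\Delta^\circ$ declare $X_1:\D^\circ$ and $X_2:\D^\circ$ for each $X:\D$
in $\Delta$. All the clauses of Section~\ref{sec:def} are kept, and those of
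Figure~\ref{fig:higher} are added. The translation respects the restrictions
that define the two smaller pairs of systems.

\begin{figure}[ht]
\caption{Additional clauses for $\lJH$}\label{fig:higher}
\[
\begin{array}{rcl@{\qquad\quad}rcl}
(\lb X.A)_i &=& \lb X_1X_2.A_i &
(\forall X{:}\D.A)_1 &=&
   \neg\,\forall X_1{:}\D^\circ.\forall X_2{:}\D^\circ.\ov A\\[.7ex]
(AB)_i &=& A_iB_1B_2 &
(\forall X{:}\D.A)_2 &=& \neg\bot\\[1.5ex]
\ov{\Lambda X.t} &=& \lb ab.\,a\,(\Lambda X_1X_2.\ov t) &
\ov{B::l} &=& \pr{\lb m.\,\ov l\,(mB_1B_2)}{\ \lb z.z}
\end{array}
\]
\end{figure}

\begin{lem}\label{lem:higher}
Let $i\in\{1,2\}$ and $\theta=[B_1,B_2/X_1,X_2]$.
\begin{enumerate}
\item If $\Delta\vdash A:\D$, then $\Delta^\circ\vdash A_i:\D^\circ$. Hence
$\Delta^\circ\vdash\ov A:\PROP$ if $\D=\PROP$.
\item $([B/X]A)_i=\theta A_i$, $\ \ov{[B/X]A}=\theta\ov A\ $ and
$\ \ov{[B/X]T}=\theta\ov T$.
\item If $A\to_{\beta_0}A'$, then $A_1\to_{\beta_0}^*A'_1$ and
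$A_2\to_{\beta_0}^*A'_2$, and at least one of these two reductions is non-empty.
\end{enumerate}
\end{lem}

\begin{proof}
Item~1 is an induction on the derivation. Item~2 is an induction on $A$, and
then on $T$. For item~3, at the root we have
\[
((\lb X.A)B)_i=(\lb X_1X_2.A_i)B_1B_2\to_{\beta_0}^2\theta A_i=([B/X]A)_i.
\]
The closure cases follow because, for every immediate subexpression $C$ of $A$,
each of $C_1,C_2$ occurs in the clause for $A_1$ or in the clause for $A_2$.
\end{proof}

\begin{thm}[Type soundness and simulation]\label{thm:higher}
Proposition~\ref{prop:types} (with $\Delta$ translated as $\Delta^\circ$) and
Theorem~\ref{thm:sim} hold for the translations of $\lJS$, $\lJO$ and $\lJH$
into $\dfS$, $\dfO$ and $\dfH$, respectively.
\end{thm}

\begin{proof}
\emph{Types.} The translated formulas have domain $\PROP$ by
Lemma~\ref{lem:higher}.1. Rule $\mathit{Conv}$ is preserved by
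Lemma~\ref{lem:higher}.3. Let
$F=\forall X_1{:}\D^\circ.\forall X_2{:}\D^\circ.\ov A$, so that
$\ov{\forall X{:}\D.A}=\neg F\imp\neg\bot\imp\bot$. For $R\forall$, the
induction hypothesis gives $\Lambda X_1X_2.\ov t:F$, so $\ov{\Lambda X.t}$ has
the required type. For $L\forall$, if $m:F$, then $mB_1B_2:\ov{[B/X]A}$ by
items~1 and~2 of the lemma. The two components of $\ov{B::l}$ therefore have the
types $\neg F$ and $\neg\bot$, as required.

\emph{Simulation.} The new term translates to some $\lb ab.M$ in which $a,b$ are
not free, and the new evaluation context translates to a pair. Thus
Lemma~\ref{lem:main} still holds: the new case of its item~3 is immediate, as
$[P,Q/a,b]$ acts only on $\ov l$ inside $\ov{B::l}$. The five old cases and the
closure argument are unchanged. Case $\beta_0$ follows from
Lemma~\ref{lem:higher}.3, since $\ov{B::l}$ contains both $B_1$ and $B_2$. In
case $\beta_2$, by \eqref{eq:key} and Lemma~\ref{lem:higher}.2,
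\begin{align*}
\ov{(\Lambda X.t)(B::l)}
&\to_\beta^3(\lb m.\,\ov l\,(mB_1B_2))(\Lambda X_1X_2.\ov t)\\
&\to_\beta^3\ov l\;([B_1,B_2/X_1,X_2]\ov t)=\ov{([B/X]t)l}.\qedhere
\end{align*}
\end{proof}

\begin{cor}
Every typable expression of $\lJS$, $\lJO$ or $\lJH$ is strongly normalising.
\end{cor}

\begin{proof}
Argue as in Corollary~\ref{cor:sn}, using the same facts about the targets as
\cite{ESMP}: the typable terms of $\dfS$, $\dfO$ and $\dfH$ are strongly
normalising. For the first two, see \cite{BS}. The third is the domain-free form
of a strongly normalising functional pure type system \cite{Geuvers}, and for
such systems the property passes to the domain-free form \cite{BS}.
\end{proof}

%*******************************************************************
\section{Further remarks}\label{sec:remarks}

\textbf{Contributions.} The existence of strictly simulating embeddings for the
calculi above was known, and so was their strong normalisation. What we
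contribute is the translation of Figure~\ref{fig:translation} and the short
proof that it allows. The translation is a replacement for that of \cite{ESMP},
and we prove nothing about the garbage-passing terms themselves.

\medskip\noindent
\textbf{Comparison with garbage passing.} In \cite{ESMP}, a three-place operator
$(T:G,K)$ carries the garbage and the continuation, and the translation of a
command depends on the form of its co-term. The simulation rests on a lemma with
seven items. These include the survival of $G$ and $K$ as subterms, the
consumption of garbage, and a simultaneous induction for concatenation. The
closure rules for commands need a case analysis. Garbage is needed there because
the colon operator passes continuations at translation time, so that the steps
which could have witnessed $\pi$ and $\epsilon$ are already spent. We leave
those steps, namely \eqref{eq:key}, in the translated term. Concatenation then
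becomes a substitution, and the closure rules hold by compositionality.

\medskip\noindent
\textbf{Comparison with monadic translations.} The closest earlier proofs are
the monadic ones, for $\lJmse$ in \cite{ESMP-mon} and for $\lmmt$ in
\cite{ESMNP13,ESMNP14}. They already show that garbage can be avoided. Each sets
up a monadic calculus with its own permutation rules, simulates the source in
it, and then instantiates the monad. The basic continuations instance of
\cite{ESMNP13} uses $\eta$-steps in the target. Refinements in that paper and in
\cite{ESMNP14} remove them by inserting $\eta$-expansions. The version in
\cite{ESMNP14} obtains the call-by-value property of Remark~\ref{rem:cbv}, by
means of two sorts of variables and two mutually recursive translations of
computations. Our proof has one translation, one simulation theorem, and one
$\eta$-expanded clause, that for variables. The monadic approach gives more in
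another direction: it applies to an arbitrary monad and to call-by-value
$\lmmt$, neither of which we treat. Strong normalisation of $\lmmt$ can also be
proved by reducibility candidates \cite{Polonovski}, but that method gives no
embedding.

\medskip\noindent
\textbf{Sources of the ingredients.} The type $\neg\ov B\imp\neg\ov A$, the term
$\lb ax.a\,\ov t$ and the pair for $u::l$ all come from \cite{ESMP}, where they
occur underneath a double negation. Treating a call-by-name continuation as a
pair goes back to Lafont, Reus and Streicher \cite{LRS,SR}, and is used by
Hofmann and Streicher \cite{HS} and by Curien and Herbelin \cite{CH}. Wadler's
call-by-name translation of the dual calculus \cite{Wadler} is compositional and
sends a cut to the co-term applied to the term. Variables are $\eta$-expanded in
\cite{ESMP}, and $\eta$-expansion is used expressly to avoid $\eta$-reduction in
\cite{ESMNP13,ESMNP14}. The step we add is to observe that a contrapositive
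already has the shape $A_1\imp A_2\imp\bot$, and to give that shape to every
type. The empty list is then a pair like every other evaluation context, a term
takes the two components as separate arguments, and the double negation can be
dropped.

\end{document}
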